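\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\IZ{{\mathbb Z}}
\def\IP{{\mathbb P}}
\def\IE{{\mathbb E}}
\def\IT{{\mathbb T}}
\def\cV{{\cal V}}
\def\cC{{\cal C}}
\def\cP{{\cal P}}
\def\ve{\varepsilon}

\begin{document}

\begin{center}
{\bf CONTINUITY AND POWER LAWS FOR INTERLACEMENT PERCOLATION WITH SPARSE LONG BONDS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the critical behavior of the vacant set of random interlacements on $\IZ^d$, $d\ge3$, when vacant sites $x,y$ are additionally joined at rate $\lambda|x-y|^{-d-\alpha}$, with $\alpha<d$ and $\lambda>0$ arbitrarily small. We prove that the percolation probability is continuous in the level, that the critical cluster size has a tail between two power laws, and that the giant component left by a random walk on a torus obeys a law of large numbers uniformly through the critical time. The main tool is a tail bound on finite clusters valid in every translation invariant environment. Continuity for $\lambda=0$ is not proved. We bound the possible jump in that case by the shift of the critical level.
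\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Random interlacements describe the local picture left by a random walk that has covered a positive fraction of a large torus, cf.~\cite{Sz10}, \cite{Wi}. Their vacant set $\cV^u\subseteq\IZ^d$, $d\ge3$, decreases with the level $u\ge0$, and stops percolating at a value $u_*\in(0,\infty)$, see \cite{Sz10}, \cite{SS}. One knows that $u_*\sim\log d$ for large $d$, see \cite{Sz11a}, \cite{Sz11b}, and the two phases are well understood, see \cite{DGRST}, \cite{GRS}. The percolation probability $\theta_0(u)$ of $\cV^u$ is continuous on $[0,u_*)$, cf.~\cite{Te}.

The central remaining question is what happens at $u_*$, and first of all whether $\theta_0(u_*)=0$. For Bernoulli percolation the corresponding question was recently settled in all dimensions, see \cite{KN}, \cite{Le}, \cite{OA}, \cite{WY}. These proofs use independence in an essential way, whereas correlations in $\cV^u$ decay like $|x|^{2-d}$ and are not summable.

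We do not settle this question for $\cV^u$ itself. We settle it, with power law bounds and in every dimension $d\ge3$, once an arbitrarily small density of long bonds is added. The random set $\cV^u$ and its correlations are left unchanged.

\medskip
Let us describe the model. We write $|\cdot|$ for the $\ell^\infty$-norm and fix
\begin{equation}\label{0.1}
0<\alpha<d,\qquad 0<\lambda\le1,\qquad J(x)=\lambda|x|^{-d-\alpha},\quad x\ne0 .
\end{equation}
Each pair $e=\{x,y\}$ of distinct sites carries a Poisson number $N_e$ of {\it bonds}, with mean $J(x-y)$. These variables are independent, and independent of the interlacement. Two sites of $\cV^u$ are adjacent when they are nearest neighbors or joined by a bond. We let $\cC_x$ be the cluster of $x$, which is empty when $x\notin\cV^u$. With $\IP_u$ the law at level $u$, we set
\begin{equation}\label{0.2}
\begin{gathered}
\theta(u,n)=\IP_u[|\cC_0|\ge n],\qquad \theta(u)=\IP_u[|\cC_0|=\infty],\\
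u_c=u_c(\lambda)=\inf\{u\ge0;\ \theta(u)=0\}.
\end{gathered}
\end{equation}
Our bounds are expressed through
\begin{equation}\label{0.3}
\sigma=\frac{d-\alpha}{2d+\alpha},\qquad \gamma=\frac{2d}{4d+\alpha},\qquad h(n)=\lambda^{-\frac d{2d+\alpha}}\,n^{-\sigma}.
\end{equation}

\begin{theorem}\label{theo0.1}
$(d\ge3)$ One has $u_*\le u_c\le c$. The function $\theta$ is continuous on $[0,\infty)$, and $\theta(u_c)=0$. Moreover
\begin{align}
&c\,n^{-c_0}\le\theta(u_c,n)\le c'\,h(n),&&\mbox{for }n\ge1,\label{0.4}\\
&\theta(u)\le c\,\lambda^{-\frac d{2d+\alpha}}\,(u_c-u)^{2\sigma},&&\mbox{for }0<u\le u_c.\label{0.5}
\end{align}
The constants depend only on $d$ and $\alpha$.
\end{theorem}

The range $2<\alpha<d$, which is non-empty for all $d\ge3$, is of special interest. On heuristic grounds the long bonds should then have no effect on critical exponents, so that the model should lie in the universality class of $\cV^u$; see \cite{Hu} for the independent case and \cite{CDPR} for predictions concerning $\cV^u$. We make no use of this heuristic.

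Our second result concerns the fragmentation problem of \cite{BS}. Let $X$ be simple random walk on $\IT=(\IZ/N\IZ)^d$ with uniform starting point. Endow $\IT\setminus\{X_0,\dots,X_{[uN^d]}\}$ with nearest neighbor edges and with bonds as above, defined with the distance on $\IT$. Let $\ell_1(u)$ and $\ell_2(u)$ be the sizes of the two largest clusters.

\begin{theorem}\label{theo0.2}
$(d\ge3)$ As $N$ tends to infinity,
\begin{equation}\label{0.6}
\sup_{u\ge0}\big(\,|N^{-d}\ell_1(u)-\theta(u)|+N^{-d}\ell_2(u)\big)\longrightarrow0\quad\mbox{in probability.}
\end{equation}
In particular there is no giant component at time $u_cN^d$.
\end{theorem}

Both theorems rest on the next one, which requires no mixing, positive association, finite energy or ergodicity.

\begin{theorem}\label{theo0.3}
Replace $\cV^u$ by any translation invariant random subset $\cV$ of $\IZ^d$ that is independent of the bonds, and let $\theta=\IP[|\cC_0|=\infty]$. Then for all $n\ge1$,
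\begin{align}
\IP[n\le|\cC_0|<\infty]&\le c\,h(n)^{1-\gamma}\,(\theta+h(n))^\gamma,\label{0.7}\\
\IP[|\cC_0|\ge n]&\le2\theta+c\,h(n),\label{0.8}
\end{align}
where $c$ depends only on $d$ and $\alpha$.
\end{theorem}

Since $\theta_0\le\theta$, the explicit dependence on $\lambda$ in (\ref{0.5}) has a consequence for the vacant set without long bonds.

\begin{corollary}\label{cor0.4}
For all $\alpha$ and $\lambda$ as in {\rm(\ref{0.1})},
\begin{equation}\label{0.9}
\theta_0(u_*)^{2d+\alpha}\le c\,\lambda^{-d}\,(u_c(\lambda)-u_*)^{2(d-\alpha)}.
\end{equation}
In particular $\theta_0(u_*)=0$ if $\liminf_{\lambda\downarrow0}(u_c(\lambda)-u_*)/\lambda<\infty$ for some $\alpha<d/2$.
\end{corollary}

Let us comment on related work. For independent long-range percolation with $\alpha<d$, continuity is due to Berger \cite{Be}; see Pei \cite{Pe} for $\alpha>d$. The critical tail bound with exponent $\sigma$ is due in that setting to Hutchcroft \cite{Hu}. His proof combines a two-cluster estimate with the BK inequality and the sharpness of the phase transition. Neither of the last two is available in a general environment. Theorem \ref{theo0.3} shows that the same exponent holds without them, and (\ref{0.7}) also covers the supercritical phase, which is what produces continuity.

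We now outline the proofs. The first step bounds the probability that two sites at distance at most $r$ lie in distinct clusters of size at least $n$. The method goes back to Aizenman, Kesten and Newman \cite{AKN}, and its long-range version to \cite{Hu}. We use the finite volume form of Wu and Yang \cite{WY}, and observe that it only needs the randomness of the bonds. When $\alpha<d$, this bound is already effective in a box of volume much larger than $n$. We can then count pairs of sites in such a box, as in \cite{WY}, without the middle-box inequality, which is the step of \cite{WY} that uses independence of the whole configuration. A self-improving inequality yields Theorem \ref{theo0.3}. Interlacements enter only afterwards, through a change of level estimate and a renormalization scheme adapted to long bonds.

Section 1 collects the facts we need. Theorem \ref{theo0.3} is proved in Section 2. Section 3 contains the renormalization, and Section 4 completes the proof of Theorem \ref{theo0.1}. Section 5 treats the torus and ends with some remarks.

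Throughout, $c,c'$ are positive constants that depend only on $d$ and $\alpha$ and may vary from place to place. Numbered constants are fixed.

\section{Notation and preliminaries}

We write $B(x,r)$ for the closed $\ell^\infty$-ball in $\IZ^d$ or $\IT$, and $|K|$ for the cardinality of $K$. The length of a bond between $x$ and $y$ is $|x-y|$. The expected number of bonds at a site is at most $c$, and
\begin{equation}\label{1.1}
\sum_{|x|>L}J(x)\le c\,L^{-\alpha},\quad\mbox{for }L\ge1 .
\end{equation}
The same bounds hold on $\IT$, uniformly in $N$.

The interlacement at level $u$ is a Poisson point process with intensity $u\nu$ on the space of doubly infinite trajectories modulo time-shift, see \cite{Sz10}. The set $\cV^u$ consists of the sites visited by none of these trajectories. The set $W^*_K$ of trajectories that enter a finite set $K$ satisfies
\begin{equation}\label{1.2}
\nu(W^*_K)={\rm cap}(K)\le|K|,\qquad \IP_u[K\subseteq\cV^u]=e^{-u\,{\rm cap}(K)}.
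\end{equation}
The law of $\cV^u$ is translation invariant. All levels can be coupled so that $\cV^u$ decreases with $u$.

We use two further results. The first is the decoupling inequality of Popov and Teixeira, Theorem 1.1 of \cite{PT}. Let $K_1,K_2$ be disjoint finite sets at Euclidean distance $s$, and let $r$ be the smaller of their diameters. Let $f_i$ be an increasing $[0,1]$-valued function of the vacant set in $K_i$. Then for $u>0$ and $0<\ve<1$,
\begin{equation}\label{1.3}
\IE_u[f_1f_2]\le\IE_{(1-\ve)u}[f_1]\;\IE_{(1-\ve)u}[f_2]+c\,(r+s)^d\,e^{-c'\ve^2us^{d-2}}.
\end{equation}
The second is the local limit theorem of Windisch \cite{Wi}. For $u>0$, fixed $K\ge1$, and $x_N,y_N\in\IT$ with mutual distance tending to infinity,
\begin{equation}\label{1.4}
\begin{array}{l}
\mbox{the sets left vacant by $X$ at time $[uN^d]$ in $B(x_N,K)$ and $B(y_N,K)$}\\
\mbox{converge in law, after translation, to independent copies of $\cV^u\cap B(0,K)$.}
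\end{array}
\end{equation}

The next lemma compares different levels. Its second part follows the entropy method of Dewan and Muirhead \cite{DM}.

\begin{lemma}\label{lem1.1}
Let $u,v>0$. If an event $A$ depends only on the bonds and on the vacant set in a finite set $K$, then
\begin{equation}\label{1.5}
\IP_v[A]^2\le\IP_u[A]\,\exp\{|K|\,(u-v)^2/u\}.
\end{equation}
Moreover, for $n\ge1$,
\begin{equation}\label{1.6}
\big(\sqrt{\theta(u,n)}-\sqrt{\theta(v,n)}\,\big)^2\le c\,\frac{(u-v)^2}{u}\,\big(1+\IE_v[|\cC_0|\wedge n]\big).
\end{equation}
\end{lemma}

\begin{proof}
Consider the Poisson processes with intensities $v\nu$ and $u\nu$ on a set of $\nu$-measure $m$. The density of the first law with respect to the second has second moment $\exp\{m(u-v)^2/u\}$. With (\ref{1.2}) and the Cauchy-Schwarz inequality this gives (\ref{1.5}). The relative entropy of the first law with respect to the second is
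\begin{equation}\label{1.7}
m\,\big(v\log(v/u)-v+u\big)\le m\,(u-v)^2/u .
\end{equation}

To prove (\ref{1.6}) we explore $\cC_0$. To {\it test} a site $x$ is to reveal the point process on the part of $W^*_{\{x\}}$ not yet revealed. This part has measure at most $1$, and the test decides whether $x$ is vacant. We first test the origin. We then process the discovered sites of $\cC_0$ one at a time: we reveal the bonds at the site, and test their other endpoints as well as its nearest neighbors. We stop when $n$ sites of $\cC_0$ are known, or when none is left to process.

This decides whether $|\cC_0|\ge n$. At most $|\cC_0|\wedge n$ sites are processed, and each causes at most $c$ new tests in conditional expectation. The bonds have the same law at both levels. By the chain rule and (\ref{1.7}), the relative entropy of the law of the exploration under $\IP_v$ with respect to its law under $\IP_u$ is at most the right-hand side of (\ref{1.6}). Relative entropy dominates the squared Hellinger distance, which dominates the left-hand side.
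\end{proof}

\section{Finite clusters in a translation invariant environment}

The object of this section is the proof of Theorem \ref{theo0.3}. Here $\cV$ is a translation invariant random subset of $\IZ^d$ or of $\IT$, independent of the bonds. We write $D_n(x,y)$ for the event that $x$ and $y$ lie in distinct clusters, both of size at least $n$. We consider numbers $a,A\ge0$ such that
\begin{equation}\label{2.1}
\IP[|\cC_0|\ge k]\le a+A\,h(k),\quad\mbox{for all }k\ge1 .
\end{equation}
The choice $a=1$, $A=0$ is always possible.

\begin{lemma}\label{lem2.1}
Under {\rm(\ref{2.1})}, for integers $n,r\ge1$,
\begin{equation}\label{2.2}
\sum_{y\in B(0,r)}\IP[D_n(0,y)]\le c\,r^d\,\Big(\frac{r^\alpha}{\lambda n}\Big)^{1/2}\,(a+A\,h(n)).
\end{equation}
\end{lemma}

\begin{proof}
Let $W$ be either $\IT$ or a box $B(0,R)$ in $\IZ^d$. Until the last step, clusters are those of the graph induced on $\cV\cap W$. Their sizes satisfy (\ref{2.1}) at every site.

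Let $\cP$ be the set of pairs of distinct sites of $W$ at distance at most $r$, and put
\begin{equation}\label{2.3}
p=\lambda r^{-d-\alpha},\qquad b=p\,(2r+1)^d.
\end{equation}
For $e\in\cP$ we write $N_e=N_e'+N_e''$, with independent Poisson variables and $N'_e$ of mean $p$. We set $f(k)=1\wedge(k/n)$, and let $U_e$ be the sum of $f(|\cC|)$ over the clusters $\cC$ that meet $e$.

Adding a bond at $e=\{x,y\}$ either leaves the clusters unchanged or merges $\cC_x$ and $\cC_y$. Since $f$ is subadditive, this cannot increase $U_e$. On $D_n(x,y)$ it lowers $U_e$ from $2$ to $1$. For a Poisson variable $N'$ with mean $p$ one has $\IE[N'F(N')]=p\,\IE[F(N'+1)]$. Therefore
\begin{equation}\label{2.4}
p\,\IP[D_n(x,y)]\le\IE[(p-N'_e)\,U_e].
\end{equation}
Define $Z(\cC)=\sum_{e\in\cP,\,e\cap\cC\ne\emptyset}(p-N_e')$. We sum (\ref{2.4}) over $\cP$ and share the contribution of each cluster equally among its sites. Since $f(k)/k=1/(n\vee k)$, we obtain
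\begin{equation}\label{2.5}
p\sum_{\{x,y\}\in\cP}\IP[D_n(x,y)]\le\sum_{z\in W}\IE\Big[\frac{Z(\cC_z)}{n\vee|\cC_z|}\Big].
\end{equation}

Fix $z$, and condition on $\cV$ and on all bonds other than those counted by the $N'_e$. We process the sites of $\cC_z$ one at a time, starting from $z$. At each site we reveal those $N'_e$, with $e\in\cP$ containing the site, that are still unknown. The next site is the first, in a fixed order, among the unprocessed sites of $\cV\cap W$ adjacent to a processed one. The procedure stops at time $T=|\cC_z|$.

Let $S_t$ be the sum of the terms $p-N_e'$ revealed by time $t\wedge T$. This is a martingale whose increments have conditional variance at most $b$, and $S_T=Z(\cC_z)$. Hence $\IE[S_t^2]\le b\,\IE[T\wedge t]$. By (\ref{2.1}) and $\sigma<\frac12$,
\[
\IE[T\wedge2k]\le4k\,(a+Ah(k)).
\]
The Cauchy-Schwarz inequality now gives, for $k\ge1$,
\begin{equation}\label{2.6}
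\IE\big[|S_T|,\ k\le T<2k\big]\le\IP[T\ge k]^{1/2}\,\IE[S_{2k}^2]^{1/2}\le2\sqrt{bk}\;(a+Ah(k)).
\end{equation}
We divide by $n\vee k$ and sum over $k=1,2,4,\dots$ As $\sigma<\frac12$, the sum is dominated by the terms with $k$ of order $n$. So each expectation on the right of (\ref{2.5}) is at most $c\sqrt{b/n}\,(a+Ah(n))$. Since $\sqrt b/p\le c\,r^d(r^\alpha/\lambda)^{1/2}$, we find that
\begin{equation}\label{2.7}
\frac1{|W|}\sum_{\{x,y\}\in\cP}\IP[D_n(x,y)]\le c\,r^d\,\Big(\frac{r^\alpha}{\lambda n}\Big)^{1/2}(a+Ah(n)).
\end{equation}

On $\IT$, translation invariance gives (\ref{2.2}). On $\IZ^d$, let $D^K_n(x,y)$ be the event that $x$ and $y$ lie in distinct clusters of the infinite graph, and that each of them is connected to at least $n$ sites inside the ball of radius $K$ around it. When both balls lie in $W$, this event implies $D_n(x,y)$ for the graph on $\cV\cap W$. Letting $R\to\infty$ in (\ref{2.7}) thus bounds $\sum_{y\in B(0,r)}\IP[D_n^K(0,y)]$. We conclude by letting $K\to\infty$.
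\end{proof}

We now turn the estimate on distinct clusters into an estimate on clusters of a given size.

\begin{lemma}\label{lem2.2}
Assume {\rm(\ref{2.1})}, and let $q(n)=\IP[n\le|\cC_0|<2n]$. On $\IZ^d$,
\begin{equation}\label{2.8}
q(n)\le c\,h(n)^{1-\gamma}\,(a+Ah(n))^\gamma,\quad\mbox{for }n\ge1.
\end{equation}
On $\IT$ the same bound holds with $4n/N^d$ added to the right-hand side.
\end{lemma}

\begin{proof}
We may assume that $q=q(n)>0$. Let $r$ be the smallest integer with $r^d\ge4n/q$, so that $r\le c\,(n/q)^{1/d}$. On $\IT$, if $r>N$ then $q<4n/N^d$, so we may assume that $r\le N$.

Let $Q=\{0,\dots,r-1\}^d$, and let $Y$ be the number of $x\in Q$ with $n\le|\cC_x|<2n$. Each such $x$ shares its cluster with fewer than $2n$ sites. Hence
\[
Y^2\le2nY+\sum_{x,y\in Q}1_{D_n(x,y)}.
\]
We take expectations, use $\IE[Y^2]\ge\IE[Y]^2=q^2r^{2d}$, and apply (\ref{2.2}). Since $2nq/r^d\le q^2/2$, this gives
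\begin{equation}\label{2.9}
q^2\le c\,\Big(\frac{r^\alpha}{\lambda n}\Big)^{1/2}(a+Ah(n))\le c'\,q^{-\frac\alpha{2d}}\;\lambda^{-\frac12}\,n^{-\frac{d-\alpha}{2d}}\,(a+Ah(n)).
\end{equation}
By (\ref{0.3}),
\[
2+\frac\alpha{2d}=\frac1\gamma,\qquad \lambda^{-\frac12}\,n^{-\frac{d-\alpha}{2d}}=h(n)^{\frac{1-\gamma}\gamma},
\]
and (\ref{2.8}) follows.
\end{proof}

\noindent
{\it Proof of Theorem \ref{theo0.3}}. Fix $\tau>0$ and set
\[
a=2\theta+\tau,\qquad A=\sup_{k\ge1}\ \frac{(\IP[|\cC_0|\ge k]-a)_+}{h(k)} .
\]
Since $\IP[|\cC_0|\ge k]$ decreases to $\theta<a$, the number $A$ is finite, and (\ref{2.1}) holds. We sum (\ref{2.8}) over $n,2n,4n,\dots$ The terms decay geometrically because $\sigma>0$, and so
\begin{equation}\label{2.10}
\IP[n\le|\cC_0|<\infty]\le c_1\,a^\gamma\,h(n)^{1-\gamma}+c_1\,A^\gamma\,h(n).
\end{equation}
By Young's inequality the first term is at most $a/2+c_2\,h(n)$. As $\theta+a/2\le a$, it follows that
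\[
\IP[|\cC_0|\ge n]\le a+(c_2+c_1A^\gamma)\,h(n),\quad\mbox{for all }n\ge1 .
\]
Thus $A\le c_2+c_1A^\gamma$. Since $A<\infty$ and $\gamma<1$, we see that $A\le c$, with $c$ independent of $\tau$. Letting $\tau\to0$ in (\ref{2.1}) and in (\ref{2.10}) yields (\ref{0.8}) and (\ref{0.7}). \hfill$\square$

\section{The subcritical phase}

In this section we return to random interlacements and prove a finite size criterion for the absence of percolation. Long bonds cross large annuli with high probability when $\alpha<d$. We therefore adapt the sprinkled renormalization of \cite{Sz10} so that it follows volumes instead of crossings.

Let $\kappa=\frac12(\alpha\wedge1)$. For an integer $L\ge2$, let $G_L$ be the graph on $\cV^u$ formed by the nearest neighbor edges and the bonds of length at most $L$. We call a site {\it $L$-bad} when its cluster in $G_L$ has more than $L^\kappa$ sites, and set
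\begin{equation}\label{3.1}
p_L(u)=\IP_u[0\mbox{ is $L$-bad}].
\end{equation}
The event that $x$ is $L$-bad is increasing in the vacant set. It depends only on the sites and bonds inside $B(x,L^2)$.

\begin{lemma}\label{lem3.1}
There are constants $c_3,c_4,c_5$ such that, for $L\ge c_3$ and $v\ge u_*/2$,
\begin{equation}\label{3.2}
p_L(v)\le L^{-c_4}\quad\mbox{implies}\quad\theta\big((1+c_5L^{-d})\,v\big)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Fix an integer $\rho\ge12d/\kappa$, and put $m=2\rho+1$ and $c_4=4d\rho$. We write
\[
L'=L^\rho,\qquad v'=(1-L^{-d})^{-m}\,v .
\]
The main step is to show that for $L\ge c$ and $v\ge u_*/2$,
\begin{equation}\label{3.3}
p_L(v)\le L^{-c_4}\quad\mbox{implies}\quad p_{L'}(v')\le(L')^{-c_4}.
\end{equation}

We work at level $v'$ in the box $\Lambda=B(0,(L')^2)$. Let $E$ be the event that $\Lambda$ contains $m$ sites which are $L$-bad and have mutual distances larger than $2L^8$. Fix $m$ sites of $\Lambda$ with such mutual distances. The balls of radius $L^2$ around them are at distance at least $L^8$ from each other. Given the vacant set, the events that these sites are $L$-bad are independent. Their conditional probabilities are increasing functions of the vacant set in the respective balls.

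We apply (\ref{1.3}) $m-1$ times with $\ve=L^{-d}$. All levels involved are at least $v$, and $\ve^2L^{8(d-2)}\ge L^2$. A union bound over the $m$ sites gives
\begin{equation}\label{3.4}
\IP_{v'}[E]\le\big(c\,(L')^{2d}\big)^m\big(p_L(v)^m+c\,(L')^{2d}\,e^{-c'L^2}\big).
\end{equation}

We now condition on $G_L$ and assume that $E$ fails. The set $H$ of $L$-bad sites of $\Lambda$ is then covered by fewer than $m$ balls of radius $2L^8$. Consider the components of the graph induced by $G_L$ on $\Lambda$. Each of them either is contained in $H$ or has at most $L^\kappa$ sites.

We grow a set, starting from the union of $H$ and the component of the origin. This union has $k_0\le c\,L^{8d}$ sites. We process its sites one at a time. At each site we reveal the still unknown bonds that have length in $(L,L']$ and end in $\Lambda$, and we add the components of their vacant endpoints. Each bond adds at most $L^\kappa$ sites.

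Let $k=[(L')^\kappa]$, so that $k\ge L^{12d}\ge2k_0$ for large $L$. If the origin is $L'$-bad, the growing set exceeds $k$ sites, and it does so after at most $k$ sites have been processed. At least $t=k/(2L^\kappa)\ge L$ bonds have then been found. By (\ref{1.1}), the number of bonds found at the first $k$ processed sites is dominated by a Poisson variable with mean
\[
c\,k\,L^{-\alpha}\le t/e^2,\quad\mbox{for large }L,
\]
where we used $\kappa<\alpha$. Such a variable is at least $t$ with probability at most $e^{-t}$. Consequently
\begin{equation}\label{3.5}
p_{L'}(v')\le\IP_{v'}[E]+e^{-L}.
\end{equation}
When $p_L(v)\le L^{-c_4}$, the main term in (\ref{3.4}) is at most $c\,L^{-2d\rho m}=c\,L^{-2d\rho}\,(L')^{-c_4}$. The other terms in (\ref{3.4}) and (\ref{3.5}) decay faster than any power of $L$. This proves (\ref{3.3}).

We iterate (\ref{3.3}) along the scales $L_j=L^{\rho^j}$. The successive levels stay below $w=(1+c_5L^{-d})\,v$, for a suitable $c_5$. By monotonicity, $p_{L_j}(w)\le L_j^{-c_4}$ for all $j\ge0$.

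If $\cC_0$ is infinite and the origin is not $L_j$-bad, then a bond longer than $L_j$ is attached to the cluster of the origin in $G_{L_j}$. These bonds are independent of $G_{L_j}$. With (\ref{1.1}) we find that
\[
\theta(w)\le L_j^{-c_4}+c\,L_j^{\kappa-\alpha},
\]
and the right-hand side tends to $0$.
\end{proof}

\section{The critical level}

We now complete the proof of our main theorem.

\medskip\noindent
{\it Proof of Theorem \ref{theo0.1}}. Bonds only add connections, so $u_c\ge u_*$. For a fixed $L\ge c_3$, (\ref{1.2}) gives $p_L(v)\le e^{-v\,{\rm cap}(\{0\})}\le L^{-c_4}$ when $v\ge c$. Lemma \ref{lem3.1} then shows that $u_c\le c$.

We turn to continuity. By (\ref{1.6}), each function $\theta(\cdot,n)$ is continuous on $(0,\infty)$. It is also continuous at $0$, since $1\ge\theta(u,n)\ge e^{-un}$ by (\ref{1.2}). Theorem \ref{theo0.3} gives
\begin{equation}\label{4.1}
0\le\theta(u,n)-\theta(u)\le c\,h(n)^{1-\gamma}\,(1+h(n))^\gamma,\quad\mbox{for all }u\ge0 .
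\end{equation}
So $\theta$ is a uniform limit of continuous functions. It vanishes on $(u_c,\infty)$, hence also at $u_c$. The upper bound in (\ref{0.4}) is now a special case of (\ref{0.8}).

To prove the lower bound in (\ref{0.4}), take $L\ge c$ and $v=(1-c_5L^{-d})\,u_c\ge u_*/2$. Then $(1+c_5L^{-d})\,v<u_c$, so that Lemma \ref{lem3.1} forces $p_L(v)>L^{-c_4}$. We apply (\ref{1.5}) with $K=B(0,L^2)$ and $u=u_c$. Since $|K|\,(u_c-v)^2/u_c\le c$, we obtain
\begin{equation}\label{4.2}
\IP_{u_c}[|\cC_0|>L^\kappa]\ge p_L(u_c)\ge c\,L^{-2c_4}.
\end{equation}
This is the claim, with $c_0=2c_4/\kappa$.

Finally we prove (\ref{0.5}), in the spirit of Newman's inequality $\beta\ge2/\delta$, cf.~\cite{Ne}. Let $0<v<u_c$ and $\ve=u_c-v$. Summing (\ref{0.8}) and using $n\,h(n)\ge1$, we see that
\[
1+\IE_v[|\cC_0|\wedge n]\le c\,n\,(\theta(v)+h(n)).
\]
With (\ref{1.6}) at $u=u_c\ge u_*$, and the upper bound in (\ref{0.4}), it follows that
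\begin{equation}\label{4.3}
\theta(v)\le\theta(v,n)\le c\,h(n)+c_6\,\ve^2n\,(\theta(v)+h(n)).
\end{equation}
If $2c_6\ve^2\le1$, we choose $n=[1/(2c_6\ve^2)]$ and get $\theta(v)\le c\,h(n)$, which is (\ref{0.5}). Otherwise (\ref{0.5}) holds after adjusting the constant, because $\lambda\le1$. \hfill$\square$

\medskip\noindent
{\it Proof of Corollary \ref{cor0.4}}. We have $\theta_0(u_*)\le\theta(u_*)$, and (\ref{0.9}) is (\ref{0.5}) at $u=u_*$, raised to the power $2d+\alpha$. If $u_c(\lambda)-u_*=O(\lambda)$ along a sequence $\lambda\downarrow0$, the right-hand side of (\ref{0.9}) is $O(\lambda^{d-2\alpha})$ along that sequence. \hfill$\square$

\section{The giant component on the torus}

The estimates of Section 2 apply directly to the vacant set of the walk on $\IT$, which is translation invariant. As a result, the local limit (\ref{1.4}) is the only other information on the walk that we need.

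\medskip\noindent
{\it Proof of Theorem \ref{theo0.2}}. Let $Y_n(u)$ be the fraction of sites of $\IT$ whose cluster has size at least $n$. We first fix $u>0$ and $n\ge1$, and show that
\begin{equation}\label{5.1}
Y_n(u)\longrightarrow\theta(u,n)\quad\mbox{in probability.}
\end{equation}
Explore $\cC_x$ until $n$ sites are found. If no bond longer than $K/n$ is met, where $K\ge n$, the exploration stays in $B(x,K)$. By (\ref{1.1}), the event $\{|\cC_x|\ge n\}$ thus differs from its restriction to $B(x,K)$ with probability at most $c\,n\,(K/n)^{-\alpha}$. This holds on $\IZ^d$, and on $\IT$ uniformly in $N$. For the restricted events, (\ref{1.4}) shows that the mean of the corresponding fraction converges and that its variance tends to $0$. Letting $K\to\infty$ proves (\ref{5.1}).

Now let $M=[N^{(d+\alpha)/2}]$. We apply Lemma \ref{lem2.2} with $a=1$, $A=0$, at the sizes $2^jn<M$, and obtain
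\begin{equation}\label{5.2}
\IE[Y_n(u)-Y_M(u)]\le c\,h(n)^{1-\gamma}+8M/N^d .
\end{equation}
A site in a cluster of size at least $M$ is in a different cluster from at least $N^dY_M(u)-\ell_1(u)$ other such sites. Lemma \ref{lem2.1} with $r=N$ therefore gives
\begin{equation}\label{5.3}
\IE\big[(Y_M(u)-N^{-d}\ell_1(u))_+^2\big]\le N^{-2d}\sum_{x,y\in\IT}\IP[D_M(x,y)]\le c\,\Big(\frac{N^\alpha}{\lambda M}\Big)^{1/2}.
\end{equation}
Both $M/N^d$ and $N^\alpha/M$ tend to $0$. In the other direction,
\begin{equation}\label{5.4}
\ell_1(u)+\ell_2(u)\le N^dY_n(u)+2n .
\end{equation}
Letting $N$ and then $n$ tend to infinity in (\ref{5.1}) -- (\ref{5.4}), we find that $N^{-d}\ell_1(u)\to\theta(u)$ in probability.

The functions $\ell_1(\cdot)$ and $Y_n(\cdot)$ are non-increasing. Their limits $\theta(\cdot)$ and $\theta(\cdot,n)$ are continuous on $[0,\infty)$, equal $1$ at $0$, and tend to $0$ at infinity. Both convergences are thus uniform in $u\ge0$, in probability. The uniform bound on $\ell_2$ then follows from (\ref{5.4}) and (\ref{4.1}). \hfill$\square$

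\begin{remark}\label{rem5.1}\rm ~

\medskip\noindent
1) Letting $n\to\infty$ in (\ref{2.2}) shows that the infinite cluster is unique in every translation invariant environment.

\medskip\noindent
2) The proof of continuity uses only Theorem \ref{theo0.3} and the continuity of the probabilities $\IP[|\cC_0|\ge n]$ in the parameter. Through the local approximation used for (\ref{5.1}), it applies to any translation invariant family of random sets whose finite dimensional distributions vary continuously. Examples are the level sets of the Gaussian free field and the sites of $\IZ^d$ not covered by Poisson cylinders.

\medskip\noindent
3) The restriction $\alpha<d$ enters in (\ref{2.9}), where $r^d$ must exceed $n$ while $r^\alpha$ stays much smaller than $n$. For $\alpha\ge d$, and for $\lambda=0$, one would have to carry the bound on distinct clusters from short distances up to distance $n^{1/d}$ by some other means. For Bernoulli percolation this is achieved by the middle-box inequality of \cite{WY}. We do not know a substitute for it in the vacant set, nor whether the hypothesis at the end of Corollary \ref{cor0.4} holds. \hfill$\square$
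\end{remark}

\end{document}
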